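# A Fox–Milnor theorem for 2-knots with no hypothesis on the linking matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moussard and Wagner proved that the Alexander polynomial of a 2-knot factorizes as $f(t)f(t^{-1})$ if the knot bounds an A-ribbon ball satisfying two conditions: a family of equalities between linking numbers, and the vanishing of a linking matrix. We remove the second condition and weaken the first. The resulting theorem applies to strictly more 2-knots. We also compute the Alexander polynomial from an arbitrary A-ribbon ball, and we show that every 2-knot bounds such a ball.

## 1. Introduction

All manifolds are smooth and oriented. Put $\Lambda=\mathbb Z[t^{\pm1}]$. For a 2-knot $K\subset S^4$, let $\mathfrak A(K)$ be its Alexander module and $\Delta_K$ its Alexander polynomial. The symbol $\doteq$ means equality up to a unit of $\Lambda$.

### 1.1. Known results

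The Alexander polynomial of a classical slice knot has the form $f(t)f(t^{-1})$ [FM]. For 2-knots this fails: every polynomial with value $1$ at $t=1$ occurs [Ki]. Moussard and Wagner [MW] found a geometric condition that restores the factorization.

An *A-ribbon ball* for $K$ is an immersion $h:B\to S^4$ of the 3-ball, with boundary $K$, whose singular set consists of annuli $R_1,\dots,R_n$ of transverse double points. Each is modelled on the product of $S^1$ with a classical ribbon singularity. Thus $h^{-1}(R_i)$ consists of a properly embedded annulus $R_i^\partial$ and an annulus $R_i^\circ\subset\operatorname{int}B$. Orient the core of $R_i$, and let $c_i^\partial$ and $c_i^\circ$ be its lifts.

The annulus $R_i^\partial$ cuts $B$ into a ball $B_i$ and a knot exterior $T_i$ with meridian $c_i^\partial$. For a closed curve $\gamma$ lying in one of these pieces, put
$$\ell_i(\gamma)=\begin{cases}1&\text{if }\gamma\subset B_i,\\ k&\text{if }\gamma\subset T_i\text{ and }[\gamma]=k[c_i^\partial]\in H_1(T_i).\end{cases}$$
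Let $L_{ij}=\operatorname{lk}(c_i^\circ,c_j^\circ)$, where diagonal entries use the framing given by $R_i^\circ$. The *linkings condition* of [MW] has two parts:

- **(L1)** $\ell_i(c_j^\partial)=\ell_i(c_j^\circ)$ for all $i,j$;
- **(L2)** $L=0$.

**Theorem (Moussard–Wagner).** *If $K$ bounds an A-ribbon ball satisfying (L1) and (L2), then $\Delta_K\doteq f(t)f(t^{-1})$ for some $f\in\Lambda$.*

They also compute $\Delta_K$ from an A-ribbon ball when $L=0$, and they prove that ribbon 2-knots bound A-ribbon balls. I know of no later improvement of these three results.

### 1.2. New results

For $i\ne j$, say that $R_i$ *distinguishes* $R_j$ if $R_i^\partial$ separates $c_j^\partial$ from $c_j^\circ$, or if $\ell_i(c_j^\partial)\neq\ell_i(c_j^\circ)$. Call the ball *layered* if its singularities can be assigned integer levels such that:

1. $\ell_i(c_j^\partial)=\ell_i(c_j^\circ)$ whenever $R_i$ and $R_j$ have the same level (including $i=j$);
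2. no singularity distinguishes one of lower level.

Nothing is assumed about $L$. Condition (L1) is the case of a single level.

We need two more matrices. Coorient $R_i^\partial$ by the positive normal of the other sheet through $R_i$, and let $c_i^\pm$ be the push-offs of $c_i^\partial$ to the two sides of $R_i^\partial$. Put $\varepsilon_i=1$ if $c_i^+\subset T_i$, and $\varepsilon_i=-1$ otherwise. Let $P_{ij}$ be the signed number of crossings with $R_i^\partial$ of a path in $B$ from $c_j^\circ$ to $c_j^-$, and put
$$Q_{ij}=P_{ij}+\varepsilon_i\bigl(\ell_i(c_j^\partial)-\ell_i(c_j^\circ)\bigr).$$
For a square integer matrix $Z$, let $\mathfrak M(Z)$ be the cokernel of $I+(1-t)Z$ over $\Lambda$. Note that $\mathfrak M(-I-Z^T)$ is the cokernel of $I+(1-t^{-1})Z^T$.

**Theorem A.** *If $K$ bounds a layered A-ribbon ball, then*
$$\Delta_K(t)\doteq f(t)f(t^{-1}),\qquad f(t)=\det\bigl(I+(1-t)P\bigr).$$
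*Moreover, $\mathfrak A(K)$ has no $\mathbb Z$-torsion, and there is an exact sequence*
$$0\to\mathfrak M(-I-Q^T)\to\mathfrak A(K)\to\mathfrak M(P)\to0.\tag{1}$$
*In particular, the Moussard–Wagner theorem holds without (L2).*

Section 5 gives balls satisfying (L1) with $L\ne0$. It also gives a 2-knot to which Theorem A applies but which bounds no ball satisfying (L1).

**Theorem B.** *For every A-ribbon ball,*
$$LQ+Q^TL+L=0.\tag{2}$$
*In particular $Q$ preserves $\ker L$. There is an exact sequence*
$$\mathfrak M(Q)\xrightarrow{\ L\ }\mathfrak M(-I-Q^T)\to\mathfrak A(K)\to\mathfrak M(P)\to0,\tag{3}$$
*and*
$$\Delta_K(t)\doteq\det\bigl(I+(1-t)P\bigr)\,\det\bigl(I+(1-t^{-1})Q|_{\ker L}\bigr).\tag{4}$$

**Theorem C.** *Every 2-knot bounds an A-ribbon ball.*

Thus (4) computes the Alexander polynomial of every 2-knot, and so decides whether it factorizes. By contrast, a knot with $\mathbb Z$-torsion in its Alexander module, such as the 2-twist-spun trefoil, bounds no ball with $L=0$ [MW, §3].

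Formula (4) shows the difficulty in removing (L2). Even if $P=Q$, the product $f(t)f(t^{-1})$ gets divided by the contribution of $\mathbb Z^n/\ker L$. Equation (2) makes that contribution symmetric, but it does not make it factorize. We prove that it is a unit, using a rigidity theorem for labelled trees (Section 3).

## 2. Proof of Theorem B

### 2.1. Local model and linking numbers

Choose disjoint boxes $W_i\supset R_i$ with coordinates $\theta\in S^1$, $|r|\le2$, $|u|\le1$, $|v|\le1$, in which the two sheets are
$$V_i=\{v=0\},\qquad N_i=\{u=0,\ |r|\le1\}.$$
We arrange that their positive normals are $\partial_v$ and $\partial_u$ respectively. In $B$, the solid torus $V_i$ is a neighbourhood of $R_i^\circ$, and $N_i$ is a bicollar of $R_i^\partial$. We take $c_i^\pm$ at $v=\pm1$. Let $m_i\subset\partial V_i$ be the positive meridian of $c_i^\circ$ at $\theta=0$.

Let $\kappa_i$ be the spanning arc $\{\theta=0\}$ of $R_i^\partial$, and let $\kappa_i^\pm$ be its copies at $v=\pm1$. These arcs are proper in $B$, so they have linking numbers with closed curves. Orient them in parallel so that $\operatorname{lk}(\kappa_i,c_i^+-c_i^-)=1$.

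Put $R^\partial=\bigcup R_i^\partial$, and call the components of $B\setminus R^\partial$ *regions*.

**Lemma 2.1.**

(a) *The curve $c_i^\partial$ has linking number zero with every closed curve disjoint from $R_i^\partial$.*

(b) *$L_{ij}=0$ unless $c_i^\circ$ and $c_j^\circ$ lie in the same region.*

(c) *$Q_{ij}=\operatorname{lk}(\kappa_i,c_j^--c_j^\circ)$, and $c_j^--c_j^\circ=\sum_iQ_{ij}(c_i^+-c_i^-)$ in $H_1(B\setminus R^\partial)$.*

*Proof.* (a) Slide $c_i^\partial$ along $R_i^\partial$ into $\partial B$.

(b) If some $R_k^\partial$ separates the two curves, one of them bounds in the ball $B_k$, which misses the other.

(c) For a curve $\gamma$ disjoint from $R_i^\partial$, put $\beta_i(\gamma)=1$ if $\gamma\subset T_i$, and $\beta_i(\gamma)=0$ otherwise. The number $\operatorname{lk}(\kappa_i,\gamma)$ is $0$ if $\gamma\subset B_i$, and is $\varepsilon_i\ell_i(\gamma)$ if $\gamma\subset T_i$. In both cases
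$$\operatorname{lk}(\kappa_i,\gamma)=\varepsilon_i\bigl(\ell_i(\gamma)-1+\beta_i(\gamma)\bigr).$$
Since $P_{ij}=\varepsilon_i(\beta_i(c_j^-)-\beta_i(c_j^\circ))$ and $\ell_i(c_j^-)=\ell_i(c_j^\partial)$, the first formula follows.

By the exact sequence of the pair $(B,B\setminus R^\partial)$, the classes $c_i^+-c_i^-$ form a basis of $H_1(B\setminus R^\partial)$. The functionals $\operatorname{lk}(\kappa_i,\cdot)$ form the dual basis, which gives the second formula. ∎

### 2.2. Proof of (2)

In the box $W_k$ consider three surfaces:

- the meridian disc $D_k=\{\theta=0,\ v=0\}$, with $\partial D_k=m_k$;
- the annulus $A_k=\{r=u=0\}$, with $\partial A_k=c_k^+-c_k^-$;
- the bent annulus $H_k=\{r=u=0,\ v\le0\}\cup\{r=v=0,\ u\le0\}$, with $\partial H_k=\lambda_k-c_k^-$.

Here $\lambda_k\subset\partial V_k$ is the framed longitude of $c_k^\circ$.

Let $B_0$ be the closure of $B\setminus\bigcup_k(V_k\cup N_k)$. The boundary of the chain
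$$H_j+\sum_kQ_{kj}A_k-\sum_kL_{kj}D_k$$
is a cycle in $B_0$. By Lemma 2.1(c) it vanishes in $H_1(B\setminus R^\partial)$, so in $H_1(B_0)$ it is a combination of the $m_k$. By Lemma 2.1(a) and the definition of $L$, it has linking number zero with every $c_k^\circ$. It therefore bounds in $B_0$, and the chain extends to a 2-cycle $Y_j$ in $h(B)$.

Choose a vector field that is positively transverse to $h(B)$ and equals $\partial_r+\partial_u+\partial_v$ near the boxes. Let $Y_j'$ be a small translate of $Y_j$ along it. Then $Y_i$ meets $Y_j'$ only inside the boxes. In $W_k$ the only intersections are these:

- $D_k$ meets each of $A_k'$ and $H_k'$ once;
- $A_k$ meets $D_k'$ once.

All these points have the same sign $D_k\cdot A_k$, since intersection of surfaces in a 4-manifold is symmetric. The sign does not depend on $k$, because $D_k$ meets $c_k^\circ$ positively in $B$ and $A_k$ is the product of the positive normal direction with this curve. Hence
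$$Y_i\cdot Y_j'=\pm\sum_k\bigl(L_{ki}(Q_{kj}+\delta_{kj})+Q_{ki}L_{kj}\bigr).$$
The left side vanishes in $S^4$. This proves (2).

### 2.3. The Seifert hypersurface

Let $\Sigma$ be the Seifert hypersurface of [MW, §3.2], obtained by the oriented resolution of $h(B)$ inside each box. Abstractly, one slits $B$ open along $R_i^\circ$ and $R_i^\partial$. One then glues the side $u>0$ of the first slit to the side $v>0$ of the second, and the side $u<0$ to the side $v<0$.

After adding an external collar, $\Sigma$ is therefore the exterior of the link $\bigcup_i(c_i^\circ\cup c_i^\partial)$ in a ball, with its boundary tori identified in pairs. Each identification reverses orientation and matches the framed longitudes. So it sends $m_i$ to the negative meridian of $c_i^\partial$.

Lemma 2.1(a) and Mayer–Vietoris give an exact sequence
$$0\to\operatorname{coker}L\to H_1(\Sigma)\xrightarrow{\ \pi\ }\mathbb Z^n\to0.\tag{5}$$
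The subgroup is generated by the $m_i$, and $\pi$ counts crossings with the $n$ tori. A closed curve $\gamma$ in the link exterior has class
$$[\gamma]=\sum_j\operatorname{lk}(\gamma,c_j^\circ-c_j^\partial)\,m_j.\tag{6}$$

Let $i_\pm:H_1(\Sigma)\to H_1(S^4\setminus\Sigma)$ be the push-off maps. The standard Mayer–Vietoris arguments (see [Le]) show that $i_+-i_-$ is an isomorphism and that $\mathfrak A(K)$ is the cokernel of $i_+-ti_-$ over $\Lambda$. This fixes our choice of the deck transformation $t$. Put $z=(i_+-i_-)^{-1}i_-$. Then
$$\mathfrak A(K)\cong\operatorname{coker}\bigl(1+(1-t)z\ \text{ on }H_1(\Sigma)\otimes\Lambda\bigr).\tag{7}$$

**Lemma 2.2.** *The map $z$ preserves the subgroup in (5). It acts by $-I-Q^T$ on $\operatorname{coker}L$ and by $P$ on $\mathbb Z^n$.*

*Proof.* Close up $\kappa_i^\pm$ by arcs in the sphere $\partial\Sigma$. By (6) and Lemma 2.1(c),
$$[\kappa_i^+]=-\sum_jQ_{ij}m_j,\qquad[\kappa_i^-]=-m_i-\sum_jQ_{ij}m_j.$$
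The boundary of the rectangle $\{\theta=0,\ v=\pm1\}\subset W_i$ represents $i_\pm m_i$, and this rectangle meets $\Sigma$ exactly in $\kappa_i^\pm$. Shrinking its boundary to a thin loop around that arc gives
$$i_\pm m_i=\eta\,(i_+-i_-)[\kappa_i^\pm],$$
with the same sign $\eta$ for both rectangles. Thus $zm_i=\eta[\kappa_i^-]$. Subtracting the two equations gives $m_i=\eta m_i$. Hence $zm_i=z(\eta m_i)=[\kappa_i^-]$, which is the assertion about the subgroup.

For the quotient, take a path in $B$ that leaves $R_j^\circ$ on the side $u<0$ and reaches the corresponding point of $R_j^\partial$ from the side $v<0$. Choose it to lie in $B_0$ apart from its two end segments and some straight crossings of the bicollars $N_k$. Reroute each crossing inside $W_k$ so that it runs in $\Sigma$ alongside $K$. This gives a loop $y_j$ in $\Sigma$. With suitable coorientations of the tori, $\pi(y_j)$ is the basis vector $e_j$.

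Since $\partial V_i\subset\Sigma$, intersection with the $V_i$ defines a homomorphism $\tau:H_1(S^4\setminus\Sigma)\to\mathbb Z^n$. Clearly $\tau(i_\pm m_j)=0$. Each passage of $y_j$ through $W_k$ from $v=\mp1$ to $v=\pm1$ contributes $\pm e_k$ for both push-offs. The remaining passage enters $W_j$ at $v=-1$ and leaves along the sheet $v=0$. It contributes $e_j$ for the positive push-off and $0$ for the negative one. Therefore
$$\tau(i_-y_j)=Pe_j,\qquad\tau(i_+y_j)=Pe_j+e_j.$$
It follows that $\tau(i_+-i_-)=\pi$, and so $\pi z=\tau i_-=P\pi$. ∎

For an abelian group $H$ with an endomorphism $z$, let $\mathfrak M(H,z)$ be the cokernel of $1+(1-t)z$ on $H\otimes\Lambda$. This map is injective, since an element of its kernel is divisible by every power of $1-t$. By the snake lemma, $\mathfrak M$ is an exact functor.

By (2), $L$ intertwines $Q$ with $-I-Q^T$. Applying $\mathfrak M$ to (5), and using (7) and Lemma 2.2, gives (3).

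Over $\mathbb Q$, the space $\operatorname{coker}L$ is dual to $\ker L$. So (4) holds up to a unit of $\mathbb Q[t^{\pm1}]$. Both sides are integral and take the value $\pm1$ at $t=1$, so it holds up to a unit of $\Lambda$. This proves Theorem B. ∎

## 3. Rigidity for labelled trees

In this section $k$ is a **finite** field. We use Stallings' folds [St], Friedman's sheaves on graphs [Fr], and stability in the sense of King [Kg]. Proposition 3.5 shows that certain linear quotients of a graph are again graphs. It is in the spirit of Jaikin-Zapirain's $L^2$-subgroup rigidity theorem [JZ], which we do not use.

### 3.1. Sheaves

A *sheaf* $\mathcal A$ on a finite directed graph assigns a finite-dimensional $k$-space to each vertex and each edge. Each edge space has linear maps $\alpha$ and $\omega$ to the spaces at the source and the target of the edge. Subsheaves, quotients and tensor products are formed cell by cell.

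Let $C_0$ and $C_1$ be the sums of the vertex spaces and of the edge spaces. Put
$$d=\omega-\alpha:C_1\to C_0,\qquad H_1(\mathcal A)=\ker d,\qquad\chi(\mathcal A)=\dim C_0-\dim C_1.$$
We call $\mathcal A$:

- *monic* if the maps $\alpha,\omega$ of every edge are injective;
- *acyclic* if $d$ is bijective;
- *semistable* if $\chi(\mathcal A)=0$ and every subsheaf has $\chi\ge0$;
- *stable* if it is nonzero and semistable, and every proper nonzero subsheaf has $\chi>0$.

Quotients of semistable sheaves have $\chi\le0$. Hence kernels, images and cokernels of maps between semistable sheaves are semistable. These sheaves form an abelian category of finite length, whose simple objects are the stable sheaves. An acyclic sheaf is semistable, and its composition factors are acyclic.

Call a sheaf *trivial* if $\dim C_0=\dim C_1=1$ and exactly one of $\alpha,\omega$ is zero. Every map from a trivial sheaf to a monic sheaf vanishes.

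If an acyclic sheaf is not monic, a nonzero edge vector killed by $\alpha$ or $\omega$ generates a trivial subsheaf. So a stable acyclic sheaf is either trivial or monic.

A graph map $\Gamma\to Y$ defines a sheaf $k[\Gamma]$ on $Y$, whose space at a cell has the cells above it as a basis. This sheaf is monic exactly when the map is an immersion.

**Lemma 3.1.** *If $\Phi\to Y$ is an immersion of a finite forest, then every nonzero subsheaf $\mathcal A\subset k[\Phi]$ has $\chi(\mathcal A)>0$.*

*Proof.* Let $\Phi_0$ consist of one vertex from each component. Build $\Phi_0\subset\Phi_1\subset\dots\subset\Phi$ by adding one edge and one new vertex at a time. Each quotient $k[\Phi_i]/k[\Phi_{i-1}]$ is trivial. So all successive quotients of the filtration $\mathcal A\cap k[\Phi_i]$ have $\chi\ge0$.

The first nonzero term of this filtration is monic, and it embeds either in $k[\Phi_0]$ or in a trivial sheaf. It therefore has no nonzero edge vectors, so it has $\chi>0$. ∎

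The next lemma is the usual Clifford-theory argument.

**Lemma 3.2.** *Let $Y'\to Y$ be a finite regular cover, and denote pullbacks by primes. If $S$ is stable on $Y$, then $S'$ is semistable. If $S_1$ is also stable and $\operatorname{Hom}(S',S_1')\ne0$, then $S_1'$ embeds in a direct sum of copies of $S'$.*

*Proof.* Let $G$ be the deck group. For subsheaves of $S'$ we have
$$\chi(\mathcal A+\mathcal B)+\chi(\mathcal A\cap\mathcal B)=\chi(\mathcal A)+\chi(\mathcal B).$$
So there is a unique largest subsheaf minimizing $\chi$. It is $G$-invariant, hence descends to a subsheaf of $S$, hence has $\chi\ge0$. Thus $S'$ is semistable.

Take a stable subsheaf of $S'$. The sum of its $G$-translates has $\chi=0$ and descends to $S$, so it equals $S'$. Therefore $S'$ is a direct sum of stable sheaves whose isomorphism classes form one $G$-orbit. The same holds for $S_1'$. A nonzero map forces the two orbits to coincide. ∎

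### 3.2. Looped trees

Let $\Omega$ be a graph with one vertex, and call its edges *colours*. A *looped tree* is a graph $\Gamma\to\Omega$ obtained from a finite coloured directed tree by attaching one loop of each colour. Equivalently, $\Gamma$ is connected, has a loop of each colour, and has the same Euler characteristic as $\Omega$. It is *folded* if $\Gamma\to\Omega$ is an immersion.

Let $M_\Gamma$ be the kernel of the augmentation $\epsilon:k[\Gamma]\to k[\Omega]$. It is acyclic, because $\Gamma\to\Omega$ is a homology equivalence.

If $\Gamma$ is folded, the diagonal is a component of the fibre product $\Gamma\times_\Omega\Gamma$. Let $\Phi_\Gamma$ be the union of the other components.

**Lemma 3.3.** *For a folded looped tree $\Gamma$, the graph $\Phi_\Gamma$ is a forest, and $M_\Gamma\otimes M_\Gamma$ embeds in $k[\Phi_\Gamma]$.*

*Proof.* Suppose $\Phi_\Gamma$ contains a circuit. Its label is a power of a cyclically reduced word $w\ne1$ in $F=\pi_1\Omega$, where $w$ is not a proper power. Reading $w$ defines a partial injection on the vertices of $\Gamma$, and it has at least two periodic points. If some periodic orbit has length greater than one, let $p$ be a prime dividing that length. Otherwise let $p=2$.

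Let $w_a$, for $0\le a<|w|$, be the prefixes of $w$. For $a\ne b$, the element $w_aw_b^{-1}$ is not in $\langle w\rangle$, which is the centralizer of $w$. Free groups are residually finite $p$-groups. So $F$ has a finite $p$-group quotient $G$ in which $w$ and all commutators $[w,w_aw_b^{-1}]$ with $a\neq b$ survive.

Let $q$ be the order of $w$ in $G$, let $\Omega'\to\Omega$ be the $G$-cover, and put $\Gamma'=\Gamma\times_\Omega\Omega'$. By the choice of $G$, the word $w^q$ lifts to an embedded circle $C\subset\Omega'$. Since $p\mid q$, the map given by $w^q$ has at least two periodic orbits on the vertices of $\Gamma$. Hence $\Gamma'$ contains two disjoint circles covering $C$. It follows that
$$H_1(\Gamma';\mathbb F_p)\to H_1(\Omega';\mathbb F_p)\tag{8}$$
is not injective.

On the other hand, $\pi_1\Gamma$ surjects onto $H_1(F)$, and hence onto every finite $p$-group quotient of $F$. Applied to $G$, this shows that $\Gamma'$ is connected. Applied to $F/J^p[J,J]$, where $J=\pi_1\Omega'$, it shows that (8) is surjective. The connected graphs $\Gamma'$ and $\Omega'$ have the same Euler characteristic, so (8) is an isomorphism. This contradiction shows that $\Phi_\Gamma$ is a forest.

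Finally, $k[\Gamma]\otimes k[\Gamma]=k[\text{diagonal}]\oplus k[\Phi_\Gamma]$. The map $1\otimes\epsilon$ is injective on the first summand and zero on $M_\Gamma\otimes M_\Gamma$. So projection to the second summand is injective on $M_\Gamma\otimes M_\Gamma$. ∎

**Lemma 3.4.** *Let $\Gamma$ be a folded looped tree and $S\subset M_\Gamma$ a stable subsheaf. Then $\operatorname{Hom}(S,N\otimes N)=0$ for every monic acyclic sheaf $N$ on $\Omega$.*

*Proof.* First let $X$ be trivial and $\mathcal A$ monic. Then $d$ is injective on $X\otimes\mathcal A$, so all its subsheaves have $\chi\ge0$. By stability, a nonzero map $S\to X\otimes\mathcal A$ would be injective. But $S$ is monic and has a nonzero edge vector, while one structure map of $X\otimes\mathcal A$ is zero. Hence $\operatorname{Hom}(S,X\otimes\mathcal A)=0$.

Suppose now that $\operatorname{Hom}(S,N\otimes N)\ne0$. Filtering the first factor gives a composition factor $S_1$ of $N$ with $\operatorname{Hom}(S,S_1\otimes N)\ne0$. By the first paragraph $S_1$ is not trivial, so it is monic. Filtering the second factor in the same way gives a monic stable sheaf $S_2$ and a nonzero map
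$$\varphi:S\to S_1\otimes S_2.$$

Let $E_a$ be the vertex space of $S_a$, for $a=1,2$. For each colour, extend the partial isomorphism $\omega\alpha^{-1}$ to an automorphism of $E_a$. This embeds $S_a$ in a local system, whose monodromy is finite because $k$ is finite. So on some finite regular cover $\Omega'$, both $S_1'$ and $S_2'$ embed in constant sheaves.

Consequently $S_1'\otimes S_2'$ embeds in a sum of copies of $S_1'$, and also in a sum of copies of $S_2'$. Since $\varphi'\ne0$, we get $\operatorname{Hom}(S',S_a')\ne0$ for $a=1,2$. By Lemma 3.2, each $S_a'$ embeds in a sum of copies of $S'\subset M_\Gamma'$.

Thus $S_1'\otimes S_2'$ embeds in a sum of copies of $(M_\Gamma\otimes M_\Gamma)'$. By Lemma 3.3, it embeds in $k[\Phi]$ for a finite forest $\Phi$ immersed in $\Omega'$. The image of $\varphi'$ then has $\chi>0$ by Lemma 3.1. But it is a quotient of the semistable sheaf $S'$, so it has $\chi\le0$, a contradiction. ∎

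**Proposition 3.5 (rigidity).** *Let $\Gamma$ be a folded looped tree and $S\subset M_\Gamma$ a stable subsheaf. There is a surjection $\Gamma\to\overline\Gamma$ of folded looped trees such that the kernel $U$ of $M_\Gamma\to M_{\overline\Gamma}$ contains $S$, and $U/S$ has only trivial composition factors.*

*Proof.* Start with $U=S$. As long as $M_\Gamma/U$ is not monic, enlarge $U$ by a trivial subsheaf of this quotient. We end with an acyclic $U$ such that $N=M_\Gamma/U$ is monic and acyclic, and $U/S$ has only trivial factors.

The sheaf $\widehat N=k[\Gamma]/U$ is an extension of $k[\Omega]$ by $N$, so it is monic. Write $\bar x$ for the image in $\widehat N$ of a vertex or edge $x$ of $\Gamma$. Define a sheaf map
$$\psi:k[\Gamma]\to\widehat N\otimes\widehat N,\qquad x\mapsto\bar x\otimes\bar x.$$
Both $(1\otimes\epsilon)\psi$ and $(\epsilon\otimes1)\psi$ vanish on $U$, so $\psi(U)\subset N\otimes N$. By Lemma 3.4, $\psi(S)=0$. Since $U/S$ has only trivial factors and $N\otimes N$ is monic, $\psi(U)=0$.

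So on each vertex or edge space of $\widehat N$ there is a linear map sending every $\bar x$ to $\bar x\otimes\bar x$. We claim that the distinct vectors among the $\bar x$ are linearly independent. Choose a basis $b_1,\dots,b_m$ among them, and write $\bar x=\sum a_ib_i$. Then
$$\sum_i a_i\,b_i\otimes b_i=\sum_{i,j}a_ia_j\,b_i\otimes b_j.$$
Since $\epsilon(\bar x)=1$, exactly one $a_i$ equals $1$ and the others vanish. This proves the claim.

Hence $\widehat N=k[\overline\Gamma]$ for a quotient graph $\overline\Gamma$ of $\Gamma$. This graph is connected and has a loop of each colour. It has the same Euler characteristic as $\Gamma$ because $\chi(U)=0$, and it is folded because $\widehat N$ is monic. ∎

**Corollary 3.6.** *Let $\Gamma$ be any looped tree. If $S$ and $\widetilde S$ are nontrivial composition factors of $M_\Gamma$, possibly equal, then $H_1(S\otimes\widetilde S)=0$.*

*Proof.* Suppose two edges of the same colour share their source or their target. Their other ends are distinct. Folding them gives another looped tree, and replaces $M_\Gamma$ by its quotient by a trivial subsheaf. So we may assume that $\Gamma$ is folded.

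Iterating Proposition 3.5 gives folded looped trees $\Gamma=\Gamma_1\to\Gamma_2\to\dots\to\Omega$. By Jordan–Hölder, each nontrivial factor of $M_\Gamma$ embeds in some $M_{\Gamma_a}$. Since $H_1$ preserves injections, it suffices to show that $H_1(M_{\Gamma_a}\otimes M_{\Gamma_b})=0$ for $a\le b$.

One component of $\Gamma_a\times_\Omega\Gamma_b$ is the graph of the map $\Gamma_a\to\Gamma_b$. The others immerse in the forest $\Phi_{\Gamma_b}$, so they are trees. Therefore
$$1\otimes\epsilon:H_1\bigl(k[\Gamma_a]\otimes k[\Gamma_b]\bigr)\to H_1\bigl(k[\Gamma_a]\bigr)$$
is injective. It vanishes on the subspace $H_1(M_{\Gamma_a}\otimes M_{\Gamma_b})$, which is therefore zero. ∎

## 4. Proof of Theorem A

Fix a prime $p$ and put $k=\mathbb F_p$.

Let $E=\bigoplus_cE_c$ be a finite-dimensional $k$-space graded by the colours, and let $\sigma$ be any endomorphism of $E$. (Such pairs are the Seifert modules of boundary link theory [Sh].) The pair defines an acyclic sheaf $\mathcal S(E,\sigma)$ on $\Omega$, with vertex space $E$, edge spaces $E_c$, and structure maps $\alpha=\sigma$ and $\omega=\sigma+1$. Its acyclic subsheaves correspond to the graded $\sigma$-invariant subspaces. It is trivial exactly when $\dim E=1$ and $\sigma\in\{0,-1\}$.

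Define the dual of $S=\mathcal S(E,\sigma)$ to be
$$S^\vee=\mathcal S(E^*,-1-\sigma^T).$$
Duality is exact and preserves triviality. On $S\otimes S^\vee$, the map $d$ is the restriction of $\sigma\otimes1-1\otimes\sigma^T$ to $\bigoplus_cE_c\otimes E_c^*$. It kills the identity tensor. Hence
$$H_1(S\otimes S^\vee)\ne0\quad\text{whenever }S\ne0.\tag{9}$$

Now take a layered A-ribbon ball. Consider the tree dual to $R^\partial$. Its vertices are the regions, and it has an edge $e_j$ from the region of $c_j^-$ to the region of $c_j^+$. Use the regions as colours, and colour $e_j$ by the region containing $c_j^\circ$. Attach to each vertex a loop of its own colour. This gives a looped tree $\Gamma$ and a grading of $k^n$.

The vector $Pe_j$ is the path in the tree from the colour of $e_j$ to the source of $e_j$. So sending $e_j$ to the difference between $e_j$ and the loop of the same colour identifies $\mathcal S(k^n,P)$ with $M_\Gamma$.

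Since the ball is layered, $P_{ij}=Q_{ij}=0$ when $R_i$ has higher level than $R_j$, and $P_{ij}=Q_{ij}$ when their levels agree. The filtration of $k^n$ by level is thus graded and invariant under both matrices, and the two actions on its successive quotients coincide. Therefore $\mathcal S(k^n,Q)$ has the same composition factors as $M_\Gamma$. The same block form gives $\det(I+(1-t)Q)=f(t)$ over $\mathbb Z$.

Reduce $L$ modulo $p$ and put $E=k^n/\ker L$. By Lemma 2.1(b), $E$ is graded and $L$ induces a graded isomorphism $E\to E^*$. By (2), this is an isomorphism
$$\mathcal S(E,Q)\cong\mathcal S(E,Q)^\vee.$$
If $\mathcal S(E,Q)$ had a nontrivial composition factor $S$, then $S^\vee$ would be one too. Both would be composition factors of $M_\Gamma$, and (9) would contradict Corollary 3.6.

So all factors are trivial, and $Q(Q+I)$ is nilpotent on $E$. Thus $L\,(Q(Q+I))^n\equiv0\pmod p$. As $p$ was arbitrary,
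$$L\,\bigl(Q(Q+I)\bigr)^n=0\quad\text{over }\mathbb Z.$$

The only eigenvalues of $Q$ on the free abelian group $\mathbb Z^n/\ker L$ are therefore $0$ and $-1$. On this group the determinant of $I+(1-t)Q$ is a power of $t$, so $\mathfrak M(\mathbb Z^n/\ker L,Q)=0$. The first map in (3) factors through this module, which proves (1).

Taking determinants in (1) gives $\Delta_K\doteq f(t)f(t^{-1})$. Finally, since the functor $\mathfrak M$ is exact, the outer terms of (1) have no $\mathbb Z$-torsion. Hence neither does $\mathfrak A(K)$. ∎

## 5. Examples

### 5.1. Condition (L1) does not imply (L2)

Take a classical ribbon disc with a flat horizontal part at height $0$ adjacent to its boundary. Pull two narrow tongues out of the boundary. The first runs at height $2$, descends through the flat part, and ends at height $-1$. The second runs at height $-2$, rises through the flat part, and ends at height $1$.

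The vertical part of the first tongue can be translated $q$ times around that of the second without any collision. This gives a loop of ribbon discs $D_\theta$. Perform Artin's spinning along a boundary arc away from the tongues, using $D_\theta$ at angle $\theta$.

In the resulting A-ribbon ball every core winds once around the axis. So all the numbers $\ell_i(c_j^\partial)$ and $\ell_i(c_j^\circ)$ equal $1$, and (L1) holds. The two new interior cores have linking number $\pm q$.

This example concerns balls. I do not know whether a knot bounding a ball with (L1) always bounds another with both (L1) and (L2). The next example shows that Theorem A covers new knots.

### 5.2. A knot not covered by the Moussard–Wagner theorem

**Proposition 5.1.** *There is a 2-knot that bounds a layered A-ribbon ball but bounds no A-ribbon ball satisfying (L1).*

*Proof.* In $\mathbb R^3_+$ take disjoint half-discs $X$ and $O$ with their diameters on $\partial\mathbb R^3_+$, and a disjoint disc $Y$ in the interior. Join $X$ to $Y$ by a band that pierces first $Y$ and then $O$. Choose the directions of the piercings so that both edges of the dual tree point towards the middle part of the band. Spinning gives an immersion of two 3-balls with two annular ribbon singularities.

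Take three disjoint copies, with spun pieces $X_r,Y_r,O_r$ for $r=1,2,3$. Use thin embedded 3-dimensional 1-handles, respecting orientations, to make the following joins:
$$X_1\text{ to }X_2,\quad X_2\text{ to }X_3,\quad O_1\text{ to }X_1,\quad O_2\text{ to }Y_1,\quad O_3\text{ to }Y_2.$$
The six balls are joined in a tree pattern, so the result is an A-ribbon ball. Let $K$ be its boundary.

Give level $r$ to the singularities of the $r$-th copy, and orient all cores in the direction of spinning. If $R_i$ and $R_j$ have the same level, then $\ell_i(c_j^\partial)=\ell_i(c_j^\circ)=1$. If $R_j$ has lower level than $R_i$, both preimages of $R_j$ lie in $B_i$. So the ball is layered.

The module $\mathfrak M(P)$ is generated by differences of vertices of the dual tree. Each edge gives the relation
$$(\text{target})-(\text{colour})=t\bigl((\text{source})-(\text{colour})\bigr).$$
Take the region of the $X_r$ as origin $a_0=0$. Let $a_r$ be the region of $Y_r$, and let $b_r$ be the middle region of the $r$-th band. The relations are
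$$b_r=(1-t)a_r,\qquad b_r=ta_r+(1-t)a_{r-1}.$$
Eliminating $b_r$ gives $(1-2t)a_r=(1-t)a_{r-1}$. With $\Lambda_{\mathbb Q}=\mathbb Q[t^{\pm1}]$, it follows that $\mathfrak M(P)\otimes\mathbb Q\cong\Lambda_{\mathbb Q}/(2t-1)^3$.

If $R_i$ and $R_j$ have different levels, then $c_j^-$ and $c_j^\circ$ bound in balls disjoint from $\kappa_i$. So $Q_{ij}=0$ by Lemma 2.1(c). Thus $Q$ is the direct sum of the three diagonal blocks of $P$, each of which presents $\Lambda/(2t-1)$. By (1),
$$\mathfrak A(K)\otimes\mathbb Q\cong\Lambda_{\mathbb Q}/(2t-1)^3\ \oplus\ \bigl(\Lambda_{\mathbb Q}/(t-2)\bigr)^{\oplus3}.\tag{10}$$

Suppose $K$ bounded a ball satisfying (L1). For that ball $P=Q$. Since $\Lambda_{\mathbb Q}$ is a principal ideal domain, (1) would give an exact sequence
$$0\to\overline M\to\mathfrak A(K)\otimes\mathbb Q\to M\to0,$$
where $\overline M$ is $M$ with $t$ replaced by $t^{-1}$.

The $(2t-1)$-primary part of $M$ is a quotient of a cyclic module, and its conjugate embeds in a semisimple module. The $(t-2)$-primary part is a quotient of a semisimple module, and its conjugate embeds in a cyclic module. Each part is therefore both cyclic and semisimple, so it has length at most one. Then $\mathfrak A(K)\otimes\mathbb Q$ has length at most $4$, contradicting (10). ∎

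## 6. Proof of Theorem C

We adapt the ambient surgery in Kervaire's proof that 2-knots are slice [Ke], carrying it out inside $S^4$.

Let $\Sigma$ be a connected Seifert hypersurface for $K$. It inherits a spin structure from $S^4$. Every closed connected spin 3-manifold is the spin boundary of a 4-manifold built from one 0-handle and some 2-handles [Ka]. Apply this to $\Sigma\cup B^3$ and turn the handles upside down. We obtain a framed link $\gamma\subset\operatorname{int}\Sigma$ such that surgery on $\gamma$ turns $\Sigma$ into a 3-ball, and the spin structure extends over the trace of the surgery.

Adding the positive normal of $\Sigma$ makes $\gamma$ a framed link in $S^4$. Such links are classified up to isotopy by the number of components and one framing class in $\mathbb Z/2$ for each component. The spin condition says that each class is that of the attaching circle of a standard 2-handle in $\mathbb R^4$. By isotopy extension, there are therefore disjoint embedded handles $C_i\times D^2\subset S^4$, with each $C_i$ a disc, attached to $\Sigma$ along the framed link and leaving $\Sigma$ in the normal direction. Away from their attaching regions, these handles may cross $\Sigma$.

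Make the interiors of the $C_i$ transverse to $\Sigma$ and to $K$. They then meet $\Sigma$ in a compact proper 1-manifold $Z$ disjoint from $\gamma$. For each circle of $Z$, choose an arc in $\Sigma$ from $\partial\Sigma$ to that circle. Choose these arcs disjoint from each other, from $\gamma$, and otherwise from $Z$. Remove thin regular neighbourhoods of the arcs from $\Sigma$. This changes $\Sigma$ and $K$ by an isotopy fixed near $\gamma$, and it opens each circle into an arc. So we may assume that $Z$ consists of proper arcs.

For small $\delta>0$, let $D_\delta\subset D^2$ be the disc of radius $\delta$, and form
$$\bigl(\Sigma\setminus(\gamma\times\operatorname{int}D_\delta)\bigr)\ \cup\ \bigcup_i\,(C_i\times\partial D_\delta).$$
After smoothing corners, this is an immersed 3-ball with boundary $K$. Each of its two parts is embedded, so there are no triple points.

Near $Z$, projection to the factor $D^2$ is a submersion on both $\Sigma$ and $\partial\Sigma$, by transversality. For small $\delta$, the two parts therefore cross transversely in a copy of $Z\times\partial D_\delta$. Each component is an annulus that is properly embedded in the first part, with its boundary on $K$, and that lies in the interior of the second part. The immersed ball is thus an A-ribbon ball. ∎
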